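\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Cset}{2^\omega}
\newcommand{\grG}{\mathbb{G}}
\newcommand{\grH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\hm}{\mathscr H}
\newcommand{\pack}{\mathscr P}
\newcommand{\whm}{\boldsymbol{\lambda}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Implies}{\ensuremath{\Rightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
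\DeclareMathOperator{\capa}{cap}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Null-additive sets for Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $X$ in a Polish group with a left-invariant metric is
$\hm^\phi$-additive if $XN$ is null for the Hausdorff measure $\hm^\phi$
whenever $N$ is. We prove that in every Polish group, and for every doubling
gauge with $\hm^\phi$ not identically zero, these are exactly the sets of
strict measure zero. For an arbitrary continuous gauge, in a nondiscrete group
that is locally compact or admits an invariant metric, the same is true if and
only if the group carries a Frostman measure. Haar measure is a special case.
Two examples show that the hypotheses are needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Galvin, Mycielski and Solovay~\cite{GMS} discovered that metric smallness can
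be recognized by translations: a set of reals has strong measure zero exactly
when its sum with a meager set never covers the line. Local compactness matters
here. Under the Continuum Hypothesis their theorem fails in every Polish group
with an invariant metric that is not locally compact~\cite{HZ}.

The counterpart for measure concerns \emph{null-additive} sets, those $X$ for
which $XN$ is Haar null for all Haar null $N$. Shelah~\cite{Sh} described them
combinatorially in $\Cset$. Zindulka~\cite{Z12,Z} connected them with the sets
of \emph{strict measure zero}, whose packing measure vanishes for all gauges.
The following is proved in~\cite{Z}.

\textbullet{}
In $\Cset$, $\Rset^n$ and $\mathbb T^n$, null-additivity and strict measure
zero coincide. The proof reduces the problem to Shelah's theorem, by way of a
transfer result of Weiss~\cite{We}.

\textbullet{}
In a locally compact Polish group, a set $X$ of strict measure zero is
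null-additive. It is also \emph{$\hm^\phi$-additive} for every gauge $\phi$,
which means that $\hm^\phi(N)=0$ implies $\hm^\phi(XN)=0$.

\medskip
Hausdorff measures, unlike Haar measure, exist on every Polish group $\grG$
with a left-invariant metric. So the natural general form of the first result
is the statement
\begin{equation}\label{goal}\tag{$*$}
  \text{$X\subs\grG$ is $\hm^\phi$-additive if and only if
  $X$ has strict measure zero}
\end{equation}
for one given gauge $\phi$. We show that it holds very widely, and we find
where it stops.

\textbullet{}
If $\phi$ is doubling and $\hm^\phi(\grG)>0$, then \eqref{goal} holds, in
every Polish group (Corollary~\ref{doubling}). In $\Rset^n$ it holds for every
gauge with $\hm^\phi(\Rset^n)>0$. As far as we know, this is new even for
$\hm^s$ on the line, $0<s<1$.

\textbullet{}
Let $\phi$ be any continuous gauge, and let $\grG$ be nondiscrete and either
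locally compact or with an invariant metric. Then \eqref{goal} holds \emph{if
and only if} $\grG$ carries a Frostman measure for $\phi$
(Theorem~\ref{dichotomy}). The condition is automatic when $\grG$ is not
locally compact. When it fails, some Cantor set is $\hm^\phi$-additive.

\textbullet{}
The weighted Hausdorff measures obey the same theorem. For one particular gauge
this gives the converse for Haar measure asked for in \cite[Question~7.1]{Z}
(Corollary~\ref{haar}).

\textbullet{}
With products in place of translations, a single Hausdorff measure recognizes
strict measure zero in all metric spaces (Theorem~\ref{products}).

\textbullet{}
For continuous gauges that are not doubling, $\hm^\phi(\grG)>0$ does not imply
\eqref{goal}, even in the Cantor group. In a general Polish group, a Frostman
measure does not suffice either, under the Continuum Hypothesis
(Theorems~\ref{ex1} and~\ref{ex2}).

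\medskip
The outline of the main proof is Shelah's. One takes the upper limit of small
sets whose translates have large unions, and applies the Baire category
theorem. His sets come from stochastic independence. This is not at hand for
$\hm^\phi$, which need not be $\sigma$-finite, and whose null sets may have
sums with $X$ that are Haar null for trivial reasons. We replace independence
by two devices. Brouwer's theorem thins out a Frostman measure evenly, and
thinning different regions at widely different scales keeps the translates
from piling up.

Section~\ref{sec:frost} collects facts on Hausdorff and Frostman measures.
Section~\ref{sec:strict} treats the implication from strict measure zero to
additivity. Section~\ref{sec:spread} contains the two devices, and
Section~\ref{sec:isom} derives the converse implication for families of
isometries. Groups are discussed in Section~\ref{sec:groups} and the examples
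in Section~\ref{sec:ex}. Section~\ref{sec:rem} states what remains open.

\subsection*{Borel Conjecture}
It is consistent that all sets of strict measure zero are
countable~\cite{La,Ca}, while the Continuum Hypothesis gives uncountable ones
in $\Cset$, see \cite{GM} and \cite[Section~7]{Z}. Except for the last sentence
of Theorem~\ref{ex2}, all our results are theorems of ZFC.

\section{Hausdorff and Frostman measures}\label{sec:frost}

A \emph{gauge} is a nondecreasing right-continuous function
$\phi\colon[0,\infty)\to[0,\infty)$ that vanishes only at $0$. It is
\emph{doubling} if $\phi(2r)/\phi(r)$ is bounded near $0$.
\emph{Unless stated otherwise, $\phi$ is a fixed continuous gauge.}
For a set $B$ we write $\phi(B)=\phi(\diam B)$, with $\phi(\emptyset)=0$.
Balls $B(y,r)$ are closed. We put $E^r=\{y:\dist(y,E)\leq r\}$, so that
$\diam E^r\leq\diam E+2r$.

\subsection*{Hausdorff measures}
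The \emph{cost} of a countable family $\{B_j\}$ is $\sum_j\phi(B_j)$. The
family is \emph{$\del$-fine} if all diameters are at most $\del$. For
$\del\in(0,\infty]$ let $\hm^\phi_\del(E)$ be the infimum of the costs of
$\del$-fine covers of $E$, and let $\hm^\phi=\sup_\del\hm^\phi_\del$. The set
functions $\hm^\phi$ and $\hm^\phi_\infty$ have the same null sets.

A \emph{weighted family} $\{(B_j,w_j)\}$, where $w_j>0$, has cost
$\sum_jw_j\phi(B_j)$ and \emph{multiplicity} $\sum_jw_j1_{B_j}$. It is a
\emph{weighted cover} of $E$ if the multiplicity is at least $1$ on $E$, and a
\emph{large} one if the multiplicity is infinite on $E$. Using weighted covers
instead of covers gives the weighted Hausdorff measure $\whm^\phi\leq\hm^\phi$.

A set is $\whm^\phi$-null if and only if it has a large weighted cover of
finite cost \cite[Lemma~6.4]{Z}. The same is true for $\hm^\phi$, with all
weights equal to $1$. Such a cover can be taken open, and as fine and as cheap
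as we wish.

\subsection*{Frostman measures}
A finite Borel measure $\nu$ is a \emph{Frostman measure} if
$\nu(B)\leq\phi(B)$ for all Borel sets $B$. A metric space \emph{carries a
Frostman measure} if it has a nonzero one with compact support.

\begin{lem}\label{greedy}
Let $\tau$ be a finite Borel measure on a metric space $Y$ and $\theta>0$.
There is a countable family of Borel sets, of cost at most $\tau(Y)/\theta$,
such that $\theta^{-1}\tau\rest R$ is a Frostman measure, where $R$ is the
complement of their union.
\end{lem}
\begin{proof}
Take a maximal disjoint family of Borel sets $D$ with
$\tau(D)>\theta\phi(D)$. It is countable and its cost is at most
$\tau(Y)/\theta$. By maximality $\tau(B\cap R)\leq\theta\phi(B)$ for all
Borel $B$.
\end{proof}

\subsection*{Groups}
Throughout, $\grG$ is a Polish group with a compatible left-invariant
metric~$d$. It is \emph{locally SIN} if there is a symmetric neighborhood $U$
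of $1$ such that for every neighborhood $V$ of $1$ there is a neighborhood $V'$
of $1$ with $u^{-1}V'u\subs V$ for all $u\in U$. Locally compact groups and
groups admitting an invariant metric are locally SIN.

In a locally SIN group $d$ is complete. Indeed, after a left translation a tail
of a Cauchy sequence $\langle u_n\rangle$ lies in $U$, and then
$u_mu_n^{-1}=u_n(u_n^{-1}u_m)u_n^{-1}\to1$. Sequences that are Cauchy on both
sides converge in a Polish group.

If $\grG$ is locally compact, $\mu$ denotes a left Haar measure and
\[
  \kappa(r)=\sup\{\mu(E):E\text{ compact},\ \diam E\leq r\}.
\]

\begin{prop}\label{frost}
\begin{enum}
\item If $\phi$ is doubling and $\hm^\phi(\grG)>0$, then $\grG$ carries a
Frostman measure.
\item If $d$ is complete and $\grG$ is not locally compact, then $\grG$ carries
a Frostman measure.
\item A locally compact $\grG$ carries a Frostman measure if and only if
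$\limsup_{r\to0}\kappa(r)/\phi(r)<\infty$.
\end{enum}
\end{prop}
\begin{proof}
(i) Howroyd~\cite{Ho} proved that, for a continuous doubling gauge, an analytic
subset of a complete separable metric space with positive $\hm^\phi$-measure
carries a Frostman measure. The group is a $G_\del$ set in its completion.

(ii) No ball is totally bounded. Let $r_0=1$ and choose $0<r_{k+1}\leq r_k/2$
so that $B(1,r_k)$ contains an infinite set with mutual distances greater than
$5r_{k+1}$. Let $F_k$ be a finite subset of it with
$\abs{F_k}\geq1/\phi(r_{k+2})$. The map
$\langle h_k\rangle\mapsto h_0h_1h_2\cdots$ is continuous on $\prod_kF_k$. Let
$\nu$ be the image of the product of uniform measures.

A tail $h_{k+1}h_{k+2}\cdots$ lies in $B(1,2r_{k+1})$. So two sequences that
first differ at $k$ have images more than $r_{k+1}$ apart. If
$r_{k+2}<\diam B\leq r_{k+1}$, it follows that
$\nu(B)\leq1/\abs{F_k}\leq\phi(B)$. Thus a multiple of $\nu$ is a Frostman
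measure.

(iii) If the upper limit is finite, a multiple of the restriction of $\mu$ to a
small compact neighborhood of $1$ is a Frostman measure. Conversely, let
$\nu\neq0$ be a Frostman measure with compact support $K$. Fix a compact
symmetric neighborhood $U$ of $1$ on which the modular function lies in
$[\frac12,2]$. If $E\subs U$ is compact, Fubini's theorem gives
\[
  \tfrac12\nu(K)\mu(E)\leq\nu(K)\mu(E^{-1})
  =\int\nu(gE)\,\mathrm d\mu(g)\leq\mu(KU)\,\phi(E).
\]
Every set of small enough diameter has a left translate inside $U$.
\end{proof}

\section{Strict measure zero}\label{sec:strict}

A \emph{packing} of a set $E$ is a family of pairs
$(x_i,r_i)\in E\times(0,\infty)$ with $d(x_i,x_j)>r_i$ for $i\neq j$. For a
gauge $\psi$, let $\pack^\psi_\del(E)$ be the supremum of $\sum_i\psi(2r_i)$
over the packings with all $r_i\leq\del$, and let
$\pack^\psi_0=\inf_\del\pack^\psi_\del$. The packing measure $\pack^\psi(X)$ is
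the infimum of $\sum_j\pack_0^\psi(X_j)$ over countable covers of $X$. The
space $X$ has \emph{strict measure zero} if $\pack^\psi(X)=0$ for all gauges
$\psi$, continuous or not. The notion is preserved by uniformly continuous maps
\cite[Proposition~3.2]{Z}, so in $\grG$ it does not depend on the choice
of~$d$.

A set is \emph{$\eps$-separated} if its mutual distances exceed $\eps$. Call
$X$ \emph{$\langle L_n,\eps_n\rangle$-small} if it is a countable union of sets
$X_j$ such that each $X_j$, for all but finitely many $n$, has no
$\eps_n$-separated subset with $L_n$ points. The next lemma is a variant of
\cite[Theorem~3.6]{Z}.

\begin{lem}\label{small}
Let $L_n\to\infty$ be positive integers. A metric space $X$ has strict measure
zero if and only if it is $\langle L_n,\eps_n\rangle$-small for every sequence
of reals $\eps_n>0$.
\end{lem}
\begin{proof}
$\Rightarrow$ We may assume that $\eps_n\to0$. Choose a gauge $\psi$ with
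$\psi(2\eps_n)\geq1/L_n$ for all $n$, and cover $X$ by sets $X_j$ with
$\pack_0^\psi(X_j)<1$. An $\eps_n$-separated subset of $X_j$ with $L_n$ points
gives $\pack^\psi_{\eps_n}(X_j)\geq1$. This happens for finitely many $n$ only.

$\Leftarrow$ Given $\psi$, choose $\eps_n\downarrow0$ with
$L_{n+1}\psi(2\eps_n)\leq2^{-n}$. In a packing of $X_j$ the centers with radii
in $(\eps_{n+1},\eps_n]$ are $\eps_{n+1}$-separated. Hence
$\pack^\psi_{\eps_m}(X_j)\leq\sum_{n\geq m}2^{-n}$ for all large $m$.
\end{proof}

For locally compact groups the following is \cite[Theorem~6.5]{Z}, and we
follow that proof.

\begin{prop}\label{forward}
Suppose that $\grG$ is locally SIN or $\phi$ is doubling, and let $X\subs\grG$
have strict measure zero. If $N$ is $\hm^\phi$-null, then so is $XN$. The same
holds for $\whm^\phi$.
\end{prop}
\begin{proof}
We first find $C$ such that
\begin{equation}\label{thick}
  \lim_{\del\to0}\phi\bigl(B(1,\del)B\bigr)\leq C\phi(B)
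\end{equation}
for all nonempty $B$ of small enough diameter $r$. Write $B=bE$ with $1\in E$.
For any $t>0$ we have $B(1,\del)B\subs bB(1,t)E$ if $\del$ is small. This set
has diameter at most $2r+2t$, which settles the doubling case. In the locally
SIN case we may assume $E\subs U$. For any $t'>0$ we then have
$B(1,t)E\subs EB(1,t')$ if $t$ is small, and the latter set has diameter at
most $r+2t'$.

Let $\{(B_n,w_n)\}$ be a fine enough large weighted cover of $N$ of finite
cost. Choose $L_n\to\infty$ with $\sum_nL_nw_n\phi(B_n)<\infty$. By
\eqref{thick} there are $\del_n>0$ such that the sets $B_n'=B(1,\del_n)B_n$
satisfy $\sum_nL_nw_n\phi(B_n')<\infty$. By Lemma~\ref{small},
$X=\bigcup_jX_j$, where for $n\geq n_j$ we have $X_j\subs F_{j,n}B(1,\del_n)$
with $\abs{F_{j,n}}<L_n$. The pairs $(gB_n',w_n)$, for $n\geq n_j$ and
$g\in F_{j,n}$, form a large weighted cover of $X_jN$ of finite cost. If all
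$w_n=1$, this proves the statement for $\hm^\phi$.
\end{proof}

\section{Small sets whose copies have large unions}\label{sec:spread}

In this section $K$ is a compact metric space. The \emph{capacity} of a Borel
set $E\subs K$ is
\[
  \capa E=\sup\{\tau(E):\tau\text{ is a Frostman measure on }K\}.
\]
It is monotone and countably subadditive, it is the supremum of the capacities
of the compact subsets, and $\capa E\leq\phi(E)$.

\subsection*{Thinning}
We first replace a fraction of a Frostman measure by one that looks the same at
large scales and lives on a proportionally cheap set.

\begin{lem}\label{thin}
Let $\nu$ be a Frostman measure on $K$, let $C\subs K$ be a Borel set with
$a=\nu(C)>0$, and let $0<p\leq\frac18$ and $\rho>0$. There are a compact set
$A\subs C$ and a Frostman measure $\tau$ concentrated on $A$ such that
\begin{enum}
\item $A$ has a finite cover of cost at most $8pa$,
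\item $\tau(A)\geq pa/4$,
\item $\tau(E)\leq p\,\nu(C\cap E^\rho)$ for all Borel sets $E\subs K$.
\end{enum}
\end{lem}
\begin{proof}
Put $\eps=pa/2$. Partition $C$ into Borel sets $P_1,\dots,P_m$ of diameter at
most $\rho$. Partition each $P_i$ into Borel sets $P_{i,1},\dots,P_{i,k}$,
possibly empty, of capacity at most $\eps/m$. For $z\in\{0,\dots,k\}^m$ let
\[
  E_z=\bigcup_{i\leq m}\bigcup_{j\leq z_i}P_{i,j},
\]
and choose a Frostman measure $\tau_z$ concentrated on $E_z$ with
$\tau_z(K)\geq\capa E_z-\eps$. For $t\in[0,k]^m$ interpolate:
\[
  \tau_t=\sum_z\Bigl(\prod_{i\leq m}\max(1-\abs{t_i-z_i},0)\Bigr)\tau_z .
\]
This is a convex combination of those $\tau_z$ for which
$z_i\in\{\lfloor t_i\rfloor,\lceil t_i\rceil\}$ for all $i$. So $\tau_t$ is a
Frostman measure concentrated on $E_{\lceil t\rceil}$, and subadditivity gives
\begin{equation}\label{nearopt}
  \capa E_{\lceil t\rceil}\leq\tau_t(K)+2\eps .
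\end{equation}

Let $v_i(t)=p\nu(P_i)-\tau_t(P_i)$. Consider the continuous map of $[0,k]^m$
into itself whose $i$-th coordinate is the point of $[0,k]$ nearest to
$t_i+v_i(t)$. By Brouwer's theorem it has a fixed point $t$. If $v_i(t)<0$,
then $t_i=0$, hence $\tau_t(P_i)=0$ and $v_i(t)\geq0$, which is absurd. Thus
\begin{equation}\label{caps}
  \tau_t(P_i)\leq p\nu(P_i)\quad\text{for all $i$}.
\end{equation}
In particular $\tau_t(K)\leq pa$, and \eqref{nearopt} gives
$\capa E_{\lceil t\rceil}\leq2pa$.

If the inequality \eqref{caps} is strict, then $t_i=k$ and
$P_i\subs E_{\lceil t\rceil}$. Since $\nu$ is a Frostman measure, these $P_i$
have total $\nu$-measure at most $2pa\leq a/4$. Therefore
$\tau_t(K)\geq3pa/4$.

Apply Lemma~\ref{greedy} to $\tau_t$ with $\theta=\frac18$. We get a family of
cost at most $8pa$ whose uncovered remainder $R$ satisfies
$8\tau_t(R)\leq\capa E_{\lceil t\rceil}\leq2pa$. So the union of the family has
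$\tau_t$-measure at least $pa/2$. Choose a compact set $A\subs C$ that is
covered by finitely many members and has $\tau_t(A)\geq pa/4$. Let
$\tau=\tau_t\rest A$. Property (iii) follows by summing \eqref{caps} over the
sets $P_i$ that meet $E$.
\end{proof}

\subsection*{Spreading}
Two isometric embeddings $x,x'$ of $K$ into a metric space are
\emph{$\del$-apart} if $d(xy,x'y)\geq\del$ for all $y\in K$. The point of the
next lemma is that its bounds do not depend on $\del$.

\begin{lem}\label{spread}
Let $O\subs K$ be open with $\capa O>0$, let $L\geq8$ be an integer and
$\del>0$. There is a compact set $A\subs O$ with
$\hm^\phi_\infty(A)\leq8\capa O/L$ and the following property.

Let $x_1,\dots,x_L$ be pairwise $\del$-apart isometric embeddings of $K$ into a
metric space $Z$. Let $g$ be the multiplicity of a weighted family of closed
sets in $Z$. If $\capa\{y\in A:g(x_iy)<1\}=0$ for all $i$, then the cost of the
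family is at least $\capa O/1200$.
\end{lem}
\begin{proof}
Put $p=1/L$. Choose a Frostman measure $\nu$ with $a=\nu(O)\geq\capa O/2$.
Choose disjoint Borel sets $K_1,\dots,K_m\subs O$ of diameter at most $\del/3$
such that $a_u=\nu(K_u)>0$ and $\sum_ua_u=a$.

\emph{The construction.} Let $s_1=\del/3$. Given $s_u$, use uniform continuity
to choose $0<\rho_u\leq s_u$ with
\[
  \phi(r+2\rho_u)\leq2\phi(r)\quad\text{for }s_u\leq r\leq s_u+\diam K .
\]
Lemma~\ref{thin}, applied to $K_u$, $p$ and $\rho_u$, gives a set $A_u$, a
measure $\tau_u$ and a finite cover $\mc B_u$ of $A_u$. Choose
$0<s_{u+1}\leq\rho_u$ with
\begin{equation}\label{fat}
  \sum_{B\in\mc B_u}\phi(\diam B+4s_{u+1})\leq9pa_u .
\end{equation}
Let $A=\bigcup_uA_u$. Then $\hm^\phi_\infty(A)\leq8pa\leq8\capa O/L$. The sets
$K_u$ are disjoint and the $\rho_u$ do not increase, so for Borel $E\subs K$
\begin{equation}\label{tail}
  \sum_{v\geq u}\tau_v(E)\leq p\,\nu(E^{\rho_u}).
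\end{equation}
If $\diam E\leq r$ and $r\geq s_u$, the right-hand side is at most $2p\phi(r)$.

\emph{Overlaps are rare.} Let $x_1,\dots,x_L$ be as in the statement. For
$z\in Z$ let $n_u(z)$ be the number of pairs $(j,v)$ such that $j\leq L$, $v<u$
and $\dist(z,x_jA_v)\leq s_u$.

Fix $i$. For $j\leq L$ and $v<m$ put
$D=\{y\in K:\dist(x_iy,x_jA_v)\leq s_{v+1}\}$. The set $D^{\rho_{v+1}}$ is
covered by the closed sets $x_i^{-1}\bigl((x_jB)^{2s_{v+1}}\bigr)$, for
$B\in\mc B_v$. These have diameter at most $\diam B+4s_{v+1}$. So \eqref{tail}
and \eqref{fat} give $\sum_{u>v}\tau_u(D)\leq9p^2a_v$. Summing over $j$ and $v$
we obtain
\[
  \sum_u\int n_u(x_iy)\,\mathrm d\tau_u(y)\leq9p^2La=9pa .
\]
Let $A_{i,u}=\{y\in A_u:n_u(x_iy)\leq72\}$. By Markov's inequality and
Lemma~\ref{thin}(ii),
\[
  \sum_u\tau_u(A_{i,u})\geq\frac{pa}4-\frac{9pa}{72}=\frac{pa}8 .
\]
Hence the measure
\[
  \sigma(B)=\sum_{i\leq L}\sum_{v\leq m}\tau_v(A_{i,v}\cap x_i^{-1}B)
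\]
on $Z$ has total mass at least $a/8$.

\emph{The mass estimate.} We claim that $\sigma(B)\leq75\phi(B)$ for every
Borel set $B\subs Z$. Let $r=\diam B$. By \eqref{tail}, the terms with
$s_v\leq r$ contribute at most $L\cdot2p\phi(r)=2\phi(r)$.

Every other term is at most $\phi(r)$, so we count the pairs $(i,v)$ such that
$s_v>r$ and $B$ meets $x_iA_{i,v}$. If there are any, take one, $(i,u)$, with
$u$ largest, and pick $z\in B\cap x_iA_{i,u}$. For $j\neq i$ the distance
between $x_iK_u$ and $x_jK_u$ is at least $2\del/3>r$, so $(j,u)$ is not such a
pair. Each pair $(j,v)$ with $v<u$ satisfies $\dist(z,x_jA_v)\leq r<s_u$ and is
therefore counted by $n_u(z)\leq72$. So there are at most $73$ pairs, and the
claim follows.

Finally, sets of capacity zero are null for every $\tau_v$. Thus $g\geq1$ holds
$\sigma$-almost everywhere. If $c$ is the cost of the weighted family, then
$a/8\leq\int g\,\mathrm d\sigma\leq75c$, whence $c\geq\capa O/1200$.
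\end{proof}

\section{Families of isometries}\label{sec:isom}

The next theorem involves no group structure. We write
$XN=\{xy:x\in X,\ y\in N\}$.

\begin{thm}\label{isom}
Let $K$ be a compact metric space that carries a Frostman measure. Let $X$ and
$Z$ be metric spaces, and let each $x\in X$ act as an isometric embedding of
$K$ into $Z$. Suppose that for every $\eps>0$ there is $\del>0$ such that
points of $X$ at distance greater than $\eps$ are $\del$-apart.

If $\whm^\phi(XN)=0$ for every $\hm^\phi$-null $G_\del$ set $N\subs K$, then
$X$ has strict measure zero.
\end{thm}
\begin{proof}
Let $L_n=8n2^n$ for $n\geq1$ and let $\eps_n>0$ be arbitrary. By
Lemma~\ref{small} it is enough to show that $X$ is
$\langle L_n,\eps_n\rangle$-small. Let $\del_n$ correspond to $\eps_n$.

\emph{The null set.} Fix a countable base of $K$ that is closed under finite
unions. List its members of positive capacity as $O_1,O_2,\dots$. For $l\leq n$
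let $A_{n,l}\subs O_l$ be given by Lemma~\ref{spread} for $L_n$ and $\del_n$.
Choose open sets $U_n\supseteq\bigcup_{l\leq n}A_{n,l}$ with
$\hm^\phi_\infty(U_n)\leq2^{1-n}\capa K$. The set
$N=\bigcap_m\bigcup_{n\geq m}U_n$ is an $\hm^\phi$-null $G_\del$ set.

By assumption $XN$ has a large weighted cover $\{(B_j,w_j):j\geq0\}$ by open
sets, of cost less than $\capa K$. Put
\[
  g_k=\sum_{j\geq k}w_j1_{\overline{B_j}},\qquad
  c_k=\sum_{j\geq k}w_j\phi(B_j).
\]

\emph{The decomposition.} For integers $k\geq0$ and $l,m,q\geq1$ such that
$m\geq l$ and $1200qc_k<\capa O_l$, let
\[
  X_{k,l,m,q}=\bigl\{x\in X:\forall n\geq m\ \
  \capa\{y\in A_{n,l}:qg_k(xy)<1\}=0\bigr\}.
\]
The function $qg_k$ is the multiplicity of a weighted family of cost $qc_k$. By
Lemma~\ref{spread}, if $n\geq m$, then $X_{k,l,m,q}$ does not contain $L_n$
pairwise $\del_n$-apart points. So it has no $\eps_n$-separated subset with
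$L_n$ points. It remains to prove that these countably many sets cover $X$.

Let $x\in X$ and $D=\{y\in K:g_0(xy)<1\}$. Every Frostman measure $\nu$ on $K$
satisfies
\[
  \nu(K\setminus D)\leq\int g_0(xy)\,\mathrm d\nu(y)\leq c_0<\capa K ,
\]
so $\capa D>0$. Let $F$ be the closed set of those points all of whose open
neighborhoods $W$ have $\capa(D\cap W)>0$. By countable subadditivity
$\capa(D\setminus F)=0$, and in particular $F\neq\emptyset$.

The function $y\mapsto\sum_jw_j1_{B_j}(xy)$ is lower semicontinuous, less than
$1$ on $D$ and infinite on $N$. Since $F\subs\overline D$, it follows that
$F\cap N=\emptyset$. By the Baire category theorem in $F$, there are $m$ and an
open set $W$ meeting $F$ such that
\begin{equation}\label{baire}
  F\cap W\cap U_n=\emptyset\quad\text{for all }n\geq m .
\end{equation}

As $\capa(D\cap W)>0$, there is $q$ for which the set
$\{y\in W:g_0(xy)<1-1/q\}$ has capacity $\eta>0$. Choose $k$ with
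$1200qc_k<\eta$. The set
\[
  O=\Bigl\{y\in W:\sum_{j<k}w_j1_{\overline{B_j}}(xy)<1-\frac1q\Bigr\}
\]
is open and has capacity at least $\eta$. Hence it contains some $O_l$ with
$1200qc_k<\capa O_l$. Increase $m$ so that $m\geq l$.

Let $n\geq m$. By \eqref{baire} the set $A_{n,l}\subs W\cap U_n$ misses $F$, so
$\capa(A_{n,l}\cap D)=0$. If $y\in A_{n,l}\setminus D$, then $g_0(xy)\geq1$ and
$y\in O$, so $g_k(xy)>1/q$. Thus $x\in X_{k,l,m,q}$.
\end{proof}

\subsection*{Products}
Products carry the maximum metric. For $\phi(r)=r$ and $X\subs Y$, where $Y$ is
the Cantor set, the line or the circle, the following is a part of
\cite[Theorem~5.1]{Z}.

\begin{thm}\label{products}
Let $Y$ be a metric space that carries a Frostman measure. A metric space $X$
has strict measure zero if and only if $\hm^\phi(X\times N)=0$ for every
$\hm^\phi$-null set $N\subs Y$.
\end{thm}
\begin{proof}
Necessity is \cite[Proposition~3.4(ii)]{Z}. For sufficiency apply
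Theorem~\ref{isom} to the support $K$ of the measure and the embeddings
$y\mapsto(x,y)$ of $K$ into $X\times Y$.
\end{proof}

\section{Additive sets in Polish groups}\label{sec:groups}

We define $\whm^\phi$-additive sets in the same way as $\hm^\phi$-additive
ones. Here is the main theorem.

\begin{thm}\label{main}
Let $\grG$ be a Polish group with a left-invariant metric and $\phi$ a
continuous gauge for which $\grG$ carries a Frostman measure. For $X\subs\grG$
consider the following conditions.
\begin{enum}
\item $X$ has strict measure zero,
\item $X$ is $\hm^\phi$-additive,
\item $X$ is $\whm^\phi$-additive,
\item $\whm^\phi(XN)=0$ whenever $\hm^\phi(N)=0$.
\end{enum}
Each of {\rm(ii)--(iv)} implies {\rm(i)}. If $\grG$ is locally SIN or $\phi$ is
doubling, all four are equivalent.
\end{thm}
\begin{proof}
Since $\whm^\phi\leq\hm^\phi$, both (ii) and (iii) imply (iv). To prove
(iv)\Implies(i), let $K$ be the compact support of a nonzero Frostman measure.
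Left translations embed $K$ isometrically into $\grG$. Given $\eps>0$,
compactness yields $\del>0$ such that $yB(1,\del)y^{-1}\subs B(1,\eps)$ for all
$y\in K$. If $d(xy,x'y)<\del$ for some $y\in K$, then
$y^{-1}x^{-1}x'y\in B(1,\del)$ and so $d(x,x')\leq\eps$. Thus
Theorem~\ref{isom} applies. The rest is Proposition~\ref{forward}.
\end{proof}

Continuity of the gauge is not assumed in the first corollary.

\begin{coro}\label{doubling}
Statement \eqref{goal} holds in each of the following cases.
\begin{enum}
\item $\grG$ is any Polish group and $\phi$ is a doubling gauge with
$\hm^\phi(\grG)>0$.
\item $\grG=\Rset^n$ with the Euclidean metric and $\phi$ is any gauge with
$\hm^\phi(\Rset^n)>0$.
\end{enum}
\end{coro}
\begin{proof}
(i) The gauge $r\mapsto\int_1^2\phi(tr)\,\mathrm dt$ is continuous and is
comparable to $\phi$ near $0$. Apply Proposition~\ref{frost}(i) and
Theorem~\ref{main} to it.

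(ii) Let $\psi(r)=\inf_{0<s\leq r}\phi(s)(r/s)^n$ and $\psi(0)=0$. A set of
diameter $r$ is covered by at most $C_n(r/s)^n$ sets of diameter $s\leq r$.
Hence $\hm^\phi_\infty(B)\leq C_n\psi(B)$, and in particular $\psi(r)>0$ for
$r>0$. Since also $\psi\leq\phi$, the two functions give the same null sets.
As $\psi$ is nondecreasing and $\psi(r)/r^n$ is nonincreasing, $\psi$ is a
doubling gauge and (i) applies.
\end{proof}

\subsection*{Haar measure}
The link between Haar measure and weighted covers is due to Bandt~\cite{Ba} and
is used in \cite[Theorem~6.7]{Z}. We need it for a continuous gauge, so we
include the argument.

\begin{coro}\label{haar}
A set in a locally compact Polish group is null-additive if and only if it has
strict measure zero.
\end{coro}
\begin{proof}
The discrete case is trivial. Otherwise $\kappa$ is nondecreasing, positive and
finite near $0$, and $\kappa(0+)=0$. Choose points of continuity
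$r_k\downarrow0$ of $\kappa$ and a continuous gauge $\phi$ such that
$\phi\geq\kappa$ near $0$ and $\phi(r_k)=\kappa(r_k)$. By
Proposition~\ref{frost}(iii), $\grG$ carries a Frostman measure. Clearly
$\whm^\phi$-null sets are Haar null. By Theorem~\ref{main} it is enough to
prove the converse.

Let $C$ be compact and $k$ large. Choose a compact set $E\ni1$ with
$\diam E\leq r_k$ and $\mu(E)\geq\phi(r_k)/2$. Then
$\mu(E^{-1})\geq\phi(r_k)/4$. Choose a neighborhood $V$ of $1$ with
$\diam VE\leq2r_k$ and $\phi(VE)\leq2\phi(r_k)$. Partition $CE^{-1}$ into
finitely many Borel sets $D_l\subs g_lV$, and give the set $g_lVE$ the weight
$\mu(D_l)/\mu(E^{-1})$. If $y\in C$ and $D_l$ meets $yE^{-1}$, then
$y\in g_lVE$. So this is a weighted cover of $C$, and its cost is at most
$8\mu(CE^{-1})$. Letting $k\to\infty$ gives $\whm^\phi(C)\leq8\mu(C)$. Finally,
a Haar null set is covered by countably many compact sets of arbitrarily small
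total measure.
\end{proof}

\subsection*{Gauges without a Frostman measure}
In this case a set that is cheap at small scales becomes much cheaper when
larger sets are allowed.

\begin{lem}\label{collapse}
Let $C$ be a compact metric space that carries no Frostman measure. For all
$L,\eps>0$ there is $\del>0$ such that $\hm^\phi_\infty(A)\leq\eps$ for every
$A\subs C$ that has a $\del$-fine cover of cost at most $L$.
\end{lem}
\begin{proof}
Let $\pi$ be a Borel probability measure on $C$. Apply Lemma~\ref{greedy} with
$\theta>2/\eps$. The remainder must be $\pi$-null. So there are a finite family
$\mc B$ of open sets and $\rho>0$ such that
\[
  \sum_{B\in\mc B}\phi(\diam B+2\rho)<\frac\eps2
  \quad\text{and}\quad
  \pi\Bigl(\bigcup\mc B\Bigr)>1-\frac\eps{2L}.
\]
The second condition is open in $\pi$, and the space of probability measures on
$C$ is weakly compact. Hence finitely many pairs $(\mc B,\rho)$ serve for all
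$\pi$. Let $\del$ be the least of these $\rho$.

Let $\{A_j\}$ be a $\del$-fine cover of $A$ by nonempty subsets of $C$, of cost
$t\leq L$. We may assume $t>0$. Pick $y_j\in A_j$, let $\pi$ be the sum of the
point masses $\phi(A_j)/t$ at the points $y_j$, and take a family $\mc B$ that
serves for $\pi$. The sets $B^\del$, for $B\in\mc B$, cover all $A_j$ with
$y_j\in\bigcup\mc B$. The remaining $A_j$ cost less than $\eps/2$.
\end{proof}

\begin{thm}\label{dichotomy}
Let $\grG$ be a nondiscrete locally SIN Polish group with a left-invariant
metric and $\phi$ a continuous gauge. The following are equivalent.
\begin{enum}
\item $\grG$ carries a Frostman measure.
\item The $\hm^\phi$-additive sets are exactly the sets of strict measure zero.
\item No uncountable compact set is $\hm^\phi$-additive.
\item Either $\grG$ is not locally compact, or it is locally compact and
$\limsup_{r\to0}\kappa(r)/\phi(r)<\infty$.
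\end{enum}
\end{thm}
\begin{proof}
(i)$\Leftrightarrow$(iv) is Proposition~\ref{frost}, and (i)\Implies(ii) is
Theorem~\ref{main}. (ii)\Implies(iii) holds because an uncountable compact set
does not even have strong measure zero.

(iii)\Implies(i): Suppose that (i) fails. Then $\grG$ is locally compact. Let
$V$ be a compact neighborhood of $1$ and $C_0\subs C_1\subs\cdots$ compact sets
covering $\grG$. By Lemma~\ref{collapse} there are $\del_n\downarrow0$ such
that $\hm^\phi_\infty(A)\leq2^{-n}$ whenever $A\subs VC_n$ has a $2\del_n$-fine
cover of cost at most $2^{n+1}$. Choose $0<\xi_n\leq\del_n$ and $\eta_n>0$
such that
\begin{gather*}
  \phi(r+\xi_n)\leq2\phi(r)\quad\text{for }\del_{n+1}\leq r\leq\del_n,\\
  d(vy,y)\leq\xi_n/2\quad\text{for }v\in B(1,\eta_n),\ y\in C_n .
\end{gather*}
As $\grG$ has no isolated points, there is a Cantor set $X\subs V$ that is
covered, for each $n$, by $2^n$ balls $gB(1,\eta_n)$. We show that $X$ is
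$\hm^\phi$-additive.

It is enough to treat a null set $N\subs C_m$. Take a large cover of $N$ by
sets $B_j\subs C_m$, and numbers $r_j>0$, with $\diam B_j\leq r_j\leq\del_m$
and $\sum_j\phi(r_j)\leq1$. For $n\geq m$ the set
$J_n=\{j:\del_{n+1}<r_j\leq\del_n\}$ is finite. Let
$A_n=\bigcup_{j\in J_n}XB_j\subs VC_n$. The sets $gB(1,\eta_n)B_j$ have
diameter at most $r_j+\xi_n$, so they form a $2\del_n$-fine cover of $A_n$ of
cost at most $2^{n+1}$. Hence $\hm^\phi_\infty(A_n)\leq2^{-n}$. Every point of
$XN$ is in infinitely many $A_n$, so $XN$ is null.
\end{proof}

\section{Two examples}\label{sec:ex}

Both examples use a gauge of the following kind. Given a sequence
$1=w_0>w_1>\cdots$ tending to $0$, let $\phi=w_k$ on $[4^{-k}/2,4^{-k}]$, let
$\phi=1$ on $[1,\infty)$, and interpolate linearly. Thus
\[
  \phi(4^{-k})=w_k,\qquad\phi(2\cdot4^{-k})=w_{k-1}.
\]
The metrics also follow one pattern. Let $\grG=H_1\supseteq H_2\supseteq\cdots$
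be a neighborhood base at $1$ of open subgroups. A \emph{cell of level $k$} is
a left coset of $H_k$. If $y^{-1}z\in H_k\setminus H_{k+1}$, we let $d(y,z)$ be
$4^{-k}$ or $2\cdot4^{-k}$, by a symmetric left-invariant rule that depends
only on the cells of level $k+1$ containing $y$ and $z$. Every such rule gives
a compatible left-invariant metric.

\subsection*{Positive measure is not enough}
The first example adapts the construction of Davies and Rogers~\cite{DR} to a
group, using the Cayley graphs of K\v r\'\i\v z~\cite{Kr}. Goto~\cite{Go} has
shown that the Davies--Rogers null ideal can have larger additivity than the
Lebesgue null ideal, which is a related phenomenon.

\begin{thm}\label{ex1}
On the Cantor group there are an invariant metric and a continuous gauge $\phi$
such that the group has positive $\hm^\phi$-measure and some uncountable
compact set is $\hm^\phi$-additive.
\end{thm}
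\begin{proof}
We define groups $G_k=\Zset_2^{2m_k+t_k}$ by recursion on $k\geq1$. Let
$t_k=(k+1)\abs{G_1}\cdots\abs{G_{k-1}}$. Take $m_k$ so large that at least a
quarter of the vectors in $G_k$ have Hamming weight less than $m_k$. Call a
subset of $G_k$ \emph{narrow} if its Hamming diameter is less than $2m_k$.

By Lov\'asz's theorem~\cite{Lo}, if the $m$-subsets of a $(2m+t)$-set are split
into at most $t+1$ classes, then one class contains two disjoint sets. Hence
$G_k$ cannot be covered by fewer than $t_k$ narrow sets.

Let $\grG=\prod_kG_k$, with $H_k$ the subgroup where the coordinates below $k$
vanish. If $y,z$ first differ at $k$, let $d(y,z)=4^{-k}$ when $\{y_k,z_k\}$ is
narrow and $d(y,z)=2\cdot4^{-k}$ otherwise. Let $w_k=1/(t_1\cdots t_k)$.

The set of $y\in H_k$ for which $y_k$ has weight less than $m_k$ has diameter
at most $4^{-k}$. Its normalized Haar measure is at least
$(k+1)/(4t_k)\geq(k+1)w_k/4$. So $\kappa/\phi$ is unbounded near $0$, and
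Theorem~\ref{dichotomy} gives an uncountable compact additive set.

To see that $\hm^\phi(\grG)\geq1$ it suffices, by compactness, to consider a
finite cover by nonempty open sets. We prove the following by downward
induction on $k$: if a cell $D$ of level $k$ is covered by the members
contained in it, then these members cost at least $w_{k-1}$. This is vacuous
for large $k$, and it is clear if one of these members has diameter
$2\cdot4^{-k}$.

Otherwise, suppose that $j$ of them have diameter $4^{-k}$. Their projections
to $G_k$ are narrow. Each of the other members lies in a cell of level $k+1$.
Let $q$ be the number of cells of level $k+1$ in $D$ that miss the $j$ sets.
Singletons are narrow, so $j+q\geq t_k$. By induction the cost is at least
$(j+q)w_k\geq w_{k-1}$. The case $k=1$ finishes the proof.
\end{proof}

\subsection*{Groups that are not locally SIN}
The second example shows that the last hypothesis of Theorem~\ref{main} cannot
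be omitted.

\begin{thm}\label{ex2}
There are a Polish group $\grG$ with a complete left-invariant metric, a
continuous gauge $\phi$ for which $\grG$ carries a Frostman measure, a Cantor
set $P\subs\grG$ and an $\hm^\phi$-null set $N$ such that $\hm^\phi(XN)>0$ for
every uncountable $X\subs P$. Under the Continuum Hypothesis, some set of
strict measure zero in $\grG$ is therefore not $\hm^\phi$-additive.
\end{thm}
\begin{proof}
Let $\grH=\Zset^\Zset\rtimes\Zset$, with the product topology and
multiplication $(a,s)(b,t)=(a+b(\cdot-s),s+t)$. Let
$\grG=\prod_{k\geq1}\grH$. Denote by $e_k\colon\grH\to\grG$ the $k$-th
coordinate embedding and by $s_k(y)\in\Zset$ the second component of $y_k$. Let
$H_k$ consist of those $y$ for which each $y_i$ with $i<k$ has the form $(a,0)$
with $a\rest[-k,k]=0$.

If $y^{-1}z\in H_k\setminus H_{k+1}$, let $d(y,z)=4^{-k}$ when
$s_k(y)\neq s_k(z)$, and $d(y,z)=2\cdot4^{-k}$ otherwise. Let $w_k=2^{-k^2}$.
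Decreasing sequences of cells have nonempty intersections, so $d$ is complete.
By Proposition~\ref{frost}(ii), $\grG$ carries a Frostman measure.

For $\alpha\in\Cset$ define $\xi_\alpha\in\Zset^\Zset$ by
$\xi_\alpha(n)=\sum_{0\leq i<n}2^i\alpha(i)$. Two distinct $\xi_\alpha$ differ
at all large $n$. Let $P$ be the set of the constant sequences with values
$(\xi_\alpha,0)$.

For each cell $D$ of level $k$ fix $g\in D$, and put
\[
  D[s]=g\,e_k(0,s)H_{k+1},\qquad E_D=\bigcup_{s\in\Zset}D[s].
\]
Then $\diam E_D=4^{-k}$. If $x,x'\in P$ are distinct, the cells $xD[s]$ and
$x'D[s]$ have the same value of $s_k$. They are distinct for all large $s$, as
one sees at the place $s_k(g)+s$ of the $k$-th coordinate.

List all cells as $D_1,D_2,\dots$, and let $l_i$ be the level of $D_i$. Choose
distinct integers $k_i>l_i$. Each $D_i$ contains infinitely many cells of level
$l_i+1$ with the same value of $s_{l_i}$. So there is a family $\mc D_i$ of
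$1/w_{k_i-1}$ cells of level $k_i$ in $D_i$ at mutual distances
$2\cdot4^{-l_i}$. Let $N$ be the set of points that lie in
$\bigcup_{D\in\mc D_i}E_D$ for infinitely many $i$. It is null, because
$\sum_iw_{k_i}/w_{k_i-1}<\infty$.

Let $X\subs P$ be uncountable. Suppose that $XN$ has a cover $\mc U$ of cost
less than $1$ by sets of positive diameter. Call a cell of level $k$
\emph{free} if it meets no member of $\mc U$ of diameter at least
$2\cdot4^{-k}$. There are fewer than $1/w_{k-1}$ such members. In particular
$\grG$ is free. A member that meets a free cell of level $l$ has diameter less
than $2\cdot4^{-l}$. Hence
\begin{equation}\label{free}
  \parbox{0.82\textwidth}{among $1/w_{k-1}$ cells of level $k>l$ that lie in a
  free cell of level $l$, at mutual distances $2\cdot4^{-l}$, at least one is
  free.}
\end{equation}

Call $x\in P$ \emph{bad} for a cell $D$ of level $k$ if $xD$ is free but no
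$xD[s]$ is. Applying \eqref{free} to the cells $xD[s]$ with $s$ large, we see
that fewer than $1/w_k$ bad points share the same cell $xD$. So only countably
many points are bad for some cell. Fix $x\in X$ that is bad for none.

If $xD_i$ is free, then by \eqref{free} there is $D\in\mc D_i$ with $xD$ free.
Then some $xD[s]$ is free, and $D[s]\subs E_D$ is again one of the listed
cells. Starting with $\grG$ and iterating, we get a decreasing sequence of
cells. Their common point $y$ belongs to $N$. But $xy$ lies in free cells of
arbitrarily high levels, so it is in no member of $\mc U$, a contradiction.

Under the Continuum Hypothesis $\Cset$, and thus $P$, contains an uncountable
set of strict measure zero.
\end{proof}

\section{Remarks and questions}\label{sec:rem}

\subsection*{Changing the measure}
Strict measure zero depends neither on the gauge nor on the left-invariant
metric. So in a locally SIN group, a set that is additive for one continuous
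gauge with a Frostman measure is additive for all continuous gauges and all
left-invariant metrics. For instance, if a set of reals is additive for one
measure $\hm^s$ with $0<s\leq1$, then it is additive for all of them. This
reverses \cite[Corollary~6.13(i)]{Z}.

\subsection*{Discontinuous gauges}
We do not settle the case of gauges with jumps beyond Corollary~\ref{doubling}.
The difficulty is the choice of $\rho_u$ in Lemma~\ref{spread}, which uses
continuity from the left.

\begin{question}
Does Theorem~\ref{dichotomy} hold for all right-continuous gauges?
\end{question}

\subsection*{Groups without a complete left-invariant metric}
Completeness is used in the proof of Proposition~\ref{frost}(ii). If it is not
needed, then $\hm^\phi$-additivity implies strict measure zero for all
continuous gauges in all Polish groups that are not locally compact.

\begin{question}
Does every Polish group that is not locally compact carry a Frostman measure
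for every gauge?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ba} C.~Bandt, \emph{Metric invariance of Haar measure},
Proc. Amer. Math. Soc. \textbf{87} (1983), 65--69.
\bibitem{Ca} T.~J. Carlson, \emph{Strong measure zero and strongly meager sets},
Proc. Amer. Math. Soc. \textbf{118} (1993), 577--586.
\bibitem{DR} R.~O. Davies and C.~A. Rogers, \emph{The problem of subsets of
finite positive measure}, Bull. London Math. Soc. \textbf{1} (1969), 47--54.
\bibitem{GM} F.~Galvin and A.~W. Miller, \emph{$\gamma$-sets and other singular
sets of real numbers}, Topology Appl. \textbf{17} (1984), 145--155.
\bibitem{GMS} F.~Galvin, J.~Mycielski and R.~M. Solovay, \emph{Strong measure
zero and infinite games}, Arch. Math. Logic \textbf{56} (2017), 725--732.
\bibitem{Go} T.~Goto, \emph{The additivity of a certain Hausdorff measure can
differ from that of the Lebesgue measure}, arXiv:2610.08549.
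\bibitem{Ho} J.~D. Howroyd, \emph{On dimension and on the existence of sets of
finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70}
(1995), 581--604.
\bibitem{HZ} M.~Hru\v s\'ak and J.~Zapletal, \emph{Strong measure zero sets in
Polish groups}, Illinois J. Math. \textbf{60} (2016), 751--760.
\bibitem{Kr} I.~K\v r\'\i\v z, \emph{Large independent sets in shift-invariant
graphs: solution of Bergelson's problem}, Graphs Combin. \textbf{3} (1987),
145--158.
\bibitem{La} R.~Laver, \emph{On the consistency of Borel's conjecture},
Acta Math. \textbf{137} (1976), 151--169.
\bibitem{Lo} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and
homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.
\bibitem{Sh} S.~Shelah, \emph{Every null-additive set is meager-additive},
Israel J. Math. \textbf{89} (1995), 357--376.
\bibitem{We} T.~Weiss, \emph{Addendum to ``On meager additive and null additive
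sets in the Cantor space $2^\omega$ and in $\mathbb R$''},
Bull. Pol. Acad. Sci. Math. \textbf{62} (2014), 1--9.
\bibitem{Z12} O.~Zindulka, \emph{Small sets of reals through the prism of
fractal dimensions}, arXiv:1208.5521.
\bibitem{Z} O.~Zindulka, \emph{Null-additive sets and packing measures},
arXiv:2610.05283.
\end{thebibliography}
\end{document}
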